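\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Grif}{\geqslant_{\textup{Grif}}}
\newcommand{\Id}{\textup{Id}_E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Griffiths Positivity of Singular Metrics]{Sharp Characterizations of Griffiths Positivity for Singular Hermitian Metrics}
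\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Xu characterized lower bounds for the Griffiths curvature of a smooth Hermitian metric by asymptotic $L^2$-extension estimates on small holomorphic cylinders. We prove such a characterization for singular metrics, for every exponent $0<p<\infty$, and with the best possible constant. At each point where the determinant is finite, the sharp estimate holds exactly on small ellipsoids, and it holds on small cylinders up to an error vanishing to infinite order. On small balls it holds locally uniformly outside an analytic set. Explicit examples show that neither the error nor the exceptional points can be removed in general.
\end{abstract}

\keywords{Griffiths positivity, Singular Hermitian metric, Optimal $L^p$-extension, Lelong number, Bergman projection}

\subjclass[2020]{32L15, 32A36, 32D15, 32U05, 32U25}

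\maketitle

\section{Introduction}

Among the positivity notions for vector bundles, that of Griffiths passes most easily to singular metrics, because it can be expressed through psh (plurisubharmonic) functions. It is much harder to construct holomorphic sections from it, since the usual $L^2$ methods require Nakano positivity.

Let $E$ be a holomorphic vector bundle of rank $r$ over a domain $\Omega\subset\C^n$. We specify a \textit{singular Hermitian metric} $h$ on $E$ by its dual $h^*$, a family of non-negative Hermitian forms on the fibers of $E^*$ which is positive definite almost everywhere, and we put
$$|\xi|_h:=\sup\{|\langle u,\xi\rangle|:|u|_{h^*}\le1\}\in[0,+\infty].$$
As in \cite{DNWZ}, it is always assumed that $|u|_{h^*}$ is upper semi-continuous for every local holomorphic section $u$ of $E^*$. The set $\Omega_h:=\{\det h<+\infty\}$ has full measure. The metric is \textit{Griffiths semi-positive} if all the functions $\log|u|_{h^*}$ are psh \cite{BP,Raufi}. For $c\in\mathbb{R}$ and $\omega:=i\partial\dbar|z|^2$, the notation $i\Theta_h\Grif c\omega\otimes\Id$ means that $he^{c|z|^2}$ is Griffiths semi-positive.

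A \textit{holomorphic cylinder} is a domain $U(\mathbb{D}_t\times\B^{n-1}_s)$ with $U$ unitary, and an \textit{ellipsoid} is a domain $A(\B^n)$ with $A\in\textup{GL}(n,\C)$. For such a domain $P$ we write $\dd(P)^2:=\fint_P|z|^2d\lambda$, where $\fint$ denotes the average. For $p>0$, the \textit{$L^p$-extension index} is
$$L^p_h(x,P):=\sup_{\xi\in E_x,\ |\xi|_h=1}\ \inf\left\{\fint_{x+P}|f|_h^p\,d\lambda:\ f\in\Gamma(x+P,E),\ f(x)=\xi\right\}.$$
The optimal version of the Ohsawa-Takegoshi theorem \cite{OT}, due to B{\l}ocki \cite{Blocki} and Guan-Zhou \cite{GZ}, gives $L^2_h\le1$ for psh weights and for smooth Nakano semi-positive metrics. Deng-Ning-Wang-Zhou \cite{DNWZ} proved that the \textit{optimal $L^p$-extension condition}, namely $L^p_h\le1$ on all cylinders, implies Griffiths semi-positivity. As reported in \cite{LX}, Deng and Wang expected an equivalence for $p=2$.

For \textbf{smooth} $h$, Liu-Xu \cite[Theorem 1.1]{LX} showed that $i\Theta_h\Grif c\omega\otimes\Id$ at $x$ if and only if $L^2_h(x,P)\le1-(c-o(1))\dd(P)^2$ on small cylinders. This extended the one-dimensional result of Inayama \cite{Ina1}. Later, Inayama \cite{Ina2} expanded the index with a remainder $O(\dd(P)^4)$, and Wang-Xu \cite{WX} treated all $p>0$ and all bounded balanced domains for smooth or $C^2$ weights. These estimates all rely on the derivatives of $h$ at the center. For singular $h$, Khare-Pingali \cite{KP} obtained extensions with non-optimal constants, assuming that $\log\det h$ is locally bounded.

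Our first result removes the smoothness assumption from the theorem of Liu-Xu and replaces its asymptotic bound by the constant
$$\kappa(P):=\fint_Pe^{-pc|z|^2/2}d\lambda=1-\frac{pc}{2}\dd(P)^2+O(\dd(P)^4).$$
This is the index at $x$ of the model metric $e^{-c|z-x|^2}$, so it cannot be lowered.

\begin{theorem}\label{Main1}
Let $h$ be a singular Hermitian metric on $E\to\Omega$, and let $p>0$ and $c\in\mathbb{R}$. The following are equivalent:
\begin{itemize}
\item[(i)] $i\Theta_h\Grif c\omega\otimes\Id$, possibly after redefining $h$ on the null set $\Omega\setminus\Omega_h$;
\item[(ii)] for each $x\in\Omega_h$ and $\varepsilon>0$, every sufficiently small holomorphic cylinder $P$ satisfies
$$L^p_h(x,P)\le1-\left(\tfrac{pc}{2}-\varepsilon\right)\dd(P)^2;$$
\item[(iii)] for each $x\in\Omega_h$ and $N\in\mathbb{N}$, every sufficiently small holomorphic cylinder $P$ satisfies
$$L^p_h(x,P)\le\kappa(P)+\dd(P)^N;$$
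\item[(iv)] for each $x\in\Omega_h$, every sufficiently small ellipsoid $P$ satisfies
$$L^p_h(x,P)\le\kappa(P).$$
\end{itemize}
\end{theorem}

Here ``sufficiently small'' refers to $\dd(P)$ only, so $P$ may be arbitrarily eccentric. No continuity of $h$ is required, and $\det h$ may be infinite on a dense set. For $p>2$, the result is outside the range of the optimal $L^p$ extension theorem of \cite{GZ} even for line bundles. If $h$ is smooth and the curvature bound holds only at $x$, applying the theorem near $x$ with a slightly smaller $c$ gives the estimate of \cite{LX}.

On balls, the radius can be chosen locally uniformly, and the center need not belong to $\Omega_h$.

\begin{theorem}\label{Main2}
There is a constant $\nu_0=\nu_0(n,r,p)>0$ with the following property. Suppose that $i\Theta_h\Grif c\omega\otimes\Id$ and that the Lelong number of $-\log\det h$ at $x$ is less than $\nu_0$. Then $x$ has a neighborhood $U$ such that $L^p_h(y,\B^n_s)\le\kappa(\B^n_s)$ for every ball $y+\B^n_s\subset U$.
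\end{theorem}

By Siu's theorem \cite{Siu}, the excluded points form a proper analytic subset of $\Omega$.

In view of these results, one would like to say that every Griffiths semi-positive singular metric satisfies the optimal $L^2$-extension condition on small cylinders. This local form of the expectation of Deng and Wang is false, for two independent reasons.

\begin{theorem}\label{Main3}
Let $n\ge3$ and $r\ge3$, and let $E$ be the trivial bundle of rank $r$ near $0\in\C^n$.
\begin{itemize}
\item[(1)] For each $p>0$, there are a Griffiths semi-positive singular metric $h$, with $h^*$ of class $C^2$, and a vector $\xi\in E_0$ with $|\xi|_h=1$, such that no holomorphic germ $f$ with $f(0)=\xi$ has $|f|_h^p$ integrable near $0$.
\item[(2)] There are a Griffiths semi-positive singular metric $h$ with $\det h(0)<+\infty$ and holomorphic cylinders $P_k$ with $\dd(P_k)\to0$, such that $L^p_h(0,P_k)>1$ for all $k$ and all $p\ge2$.
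\end{itemize}
\end{theorem}

Thus the restrictions on $x$ in Theorems \ref{Main1} and \ref{Main2} cannot be dropped, and neither can the term $\dd(P)^N$ in (iii). We do not know whether such examples exist for $n=2$ or $r=2$, or whether (2) holds for $p<2$.

The positive results come from one extension theorem on products of balls (Theorem \ref{Key}). We start from the Bergman kernel $u$ of the \emph{dual} metric and project the metric dual of $u$ onto the holomorphic sections of $E$. The resulting section obeys the optimal estimate with a gain and a loss. The gain is the excess in the mean value inequality for $|u|^2_{h^*}$. The loss is measured by the distance of a vector function from the pluriharmonic functions. Griffiths positivity bounds the loss by a small multiple of the gain.

Section \ref{Pre} collects the tools, and Section \ref{Ext} contains the extension theorem. Theorems \ref{Main1} and \ref{Main2} are proved in Section \ref{Char}, and Theorem \ref{Main3} in Section \ref{Ex}. The appendix establishes a Poincar\'e inequality modulo pluriharmonic functions.

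\section{Preliminaries}\label{Pre}

In a local frame, $H$ denotes the matrix of $h^*$. Thus $\langle u,f\rangle=f^tu$, $|u|_H^2=u^*Hu$, and $|f|_h^2=f^tH^{-1}\bar f$ on $\Omega_h$. The matrix $H$ is locally bounded. By upper semi-continuity and compactness of the unit sphere, if $H(x)=I$ and $\eta>0$, then $H\le e^\eta I$ near $x$. The function $\det H$ is upper semi-continuous, being the infimum of $\prod_j|u_j|_H^2$ over constant bases of determinant one.

We call $H$ \textit{semi-negative} if $h$ is Griffiths semi-positive. Let $\rho_\epsilon$ be a standard radial mollifier.

\begin{lemma}[see \cite{BP,Raufi}]\label{Reg}
$H$ is semi-negative if and only if $|u|_H^2$ is psh for every local holomorphic $u$. In that case $\log\det H$ is psh, and the matrices $H_\epsilon:=H*\rho_\epsilon$ are smooth, positive definite, semi-negative, and decrease pointwise to $H$ as $\epsilon\searrow0$.
\end{lemma}

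For psh $\psi$, the supremum over $\B^n(x;s)$ is a convex function of $\log s$. A function $\varrho$ is \textit{circular} if $\varrho(e^{i\vartheta}z)=\varrho(z)$. The means of $\psi-\psi(0)$ over the circles $\{e^{i\vartheta}z\}$ are non-negative. Hence, for bounded psh $\psi$ and bounded circular $\varrho$ on a bounded balanced domain,
\begin{equation}\label{Circ}
\inf\varrho\int(\psi-\psi(0))\,d\lambda\le\int(\psi-\psi(0))\varrho\,d\lambda\le\sup\varrho\int(\psi-\psi(0))\,d\lambda.
\end{equation}

\begin{lemma}\label{Psh}
Let $K$ be a compact set with non-empty interior in a convex domain $U\subset\C^n$, let $1\le q<\infty$, and let $\psi$ be psh on $U$. The constants $\alpha,C>0$ below depend only on $K,U,q$.
\begin{itemize}
\item[(1)] If $t>0$, $\psi\le t$ on $U$ and $\sup_K\psi\ge-t$, then $\int_Ke^{-\alpha\psi/t}d\lambda\le C$ and $\|\psi\|_{L^q(K)}\le Ct$.
\item[(2)] There is a pluriharmonic function $Q$ near $K$ with $\|\psi-Q\|_{L^q(K)}\le C\int_U\Delta\psi$.
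\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is the standard uniform integrability of compact families of psh functions; cf.\ \cite[Theorem 4.4.5]{Hor}. For (2), put $\sigma=\int_U\Delta\psi$, choose convex domains $K\subset U''\Subset U'\Subset U$, and fix a small $\epsilon$. The difference $\psi*\rho_\epsilon-\psi$ is the convolution of $\Delta\psi$ with an integrable kernel of small support, so its $L^1(U')$-norm is $O(\sigma)$. The coefficients of $\partial\dbar\psi$ are dominated by $\Delta\psi$, so each $C^k(U')$-norm of $\partial\dbar(\psi*\rho_\epsilon)$ is $O(\sigma)$. The $\partial\dbar$-lemma gives a real pluriharmonic $Q$ with $\psi*\rho_\epsilon-Q=O(\sigma)$ on $U''$. Now $\psi-Q$ is psh with $L^1(U'')$-norm $O(\sigma)$, and (1) applies on a smaller domain.
\end{proof}

The next lemma is a form of the usual viscosity criterion.

\begin{lemma}\label{Visc}
Let $\Phi\not\equiv-\infty$ be upper semi-continuous on a domain. Suppose that, whenever $\Phi(x)>-\infty$,
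\begin{equation}\label{Asym}
\varliminf_{t\to0}t^{-2}\left(\fint_{x+tP}\Phi\,d\lambda-\Phi(x)\right)\ge0
\end{equation}
for every holomorphic cylinder $P$, or for every ellipsoid $P$. Then $\Phi$ is psh.
\end{lemma}

\begin{proof}
If a $C^2$ function $\chi$ touches $\Phi$ from above at $x$, then $\sum\chi_{j\bar k}(x)\fint_Pz_j\bar z_k\,d\lambda\ge0$. Letting $P$ collapse to a disc gives $i\partial\dbar\chi(x)\ge0$. This property is invariant under complex affine maps, so it suffices to deduce that $\Phi$ is subharmonic. Otherwise, some harmonic function $v$ on a ball dominates $\Phi$ on the boundary but not inside. For small $\epsilon>0$, the function $v-\epsilon|z|^2$ plus a constant then touches $\Phi$ from above at an interior point, a contradiction.
\end{proof}

We now fix a product of balls $D=\B^{n_1}\times\cdots\times\B^{n_k}\subset\C^n$, with points $z=(z^1,\ldots,z^k)$ and normalized Lebesgue measure $dV$. We write $\|\cdot\|_q$ for the norm of $L^q(D,dV)$. Let $\phi_z$ be the product of the M\"obius involutions exchanging $z^j$ and $0$ (see \cite[\S2.2]{Rudin}). Put
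$$d(y,z):=\max_j\tanh^{-1}|\phi_{z^j}(y^j)|,\qquad d\tau:=\prod_j(1-|z^j|^2)^{-n_j-1}dV,$$
and $B(z,R):=\{y:d(y,z)<R\}$. Both $d$ and $\tau$ are invariant under automorphisms of the factors. On $B(z,R)$ the density $dV/d\tau$ is comparable to $V(B(z,R))$, with constants depending on $R$. By Fubini's theorem,
\begin{equation}\label{Fub}
\int_D\int_{B(z,R)}F\,d\tau\,dV(z)\asymp_R\int_DF\,dV\qquad(F\ge0).
\end{equation}

Choose smooth functions $\chi,\theta\ge0$ of $|z^1|^2,\ldots,|z^k|^2$ with compact supports in $B(0,1)$ and $B(0,4)$ respectively, such that $\int\chi\,d\tau=1$ and $\theta=1$ on $B(0,3)$. Define
$$\Sm\psi(z):=\int(\psi\circ\phi_z)\chi\,d\tau,\qquad\sigma_\psi(z):=\int(\psi\circ\phi_z)\,\Delta\theta\,d\lambda.$$
With respect to $\tau$, both operators have smooth bounded invariant kernels, supported in $\{d<1\}$ and $\{d<4\}$ respectively. The operator $\Sm$ fixes pluriharmonic functions. If $\psi$ is psh, then $\Sm\psi\ge\psi$ and $\sigma_\psi\ge0$.

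\begin{lemma}\label{Sigma}
Let $\psi$ be a bounded psh function on $D$, let $t\in\mathbb{R}$ and $1\le q<\infty$. With constants depending only on $D$ and $q$:
\begin{itemize}
\item[(1)] $\sigma_\psi(z)\le C\int_{B(z,4)}|\psi-t|\,d\tau$ and $\|\sigma_\psi\|_q\le C\|\psi-t\|_q$;
\item[(2)] $\int_D\sigma_\psi\,dV\le C\left(\int_D\psi\,dV-\psi(0)\right)$;
\item[(3)] $\|\psi-Q\|_{L^q(B(z,2),\tau)}\le C\sigma_\psi(z)$ for some pluriharmonic $Q$ on $B(z,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\sigma$ annihilates constants, (1) follows from \eqref{Fub}. By Fubini's theorem, $\int\sigma_\psi dV=\int(\psi-\psi(0))\varrho\,dV$ with $\varrho$ bounded and circular, so (2) follows from \eqref{Circ}. For (3), apply Lemma \ref{Psh}(2) to $\psi\circ\phi_z$ on $B(0,3)$.
\end{proof}

Let $\Pi$ be the Bergman projection of $D$, acting componentwise, and let $\bar\Pi w:=\overline{\Pi\bar w}$. Then $\Pi\bar\Pi w=\int w\,dV$. The operator
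$$M:=1-\Pi-\bar\Pi+\Pi\bar\Pi$$
annihilates square integrable holomorphic and anti-holomorphic functions, and $w-Mw$ is always pluriharmonic. The following proposition is proved in the appendix.

\begin{proposition}\label{Poin}
For $1<q<\infty$, there are constants $\epsilon,C>0$, depending only on $D,r,q$, with the following property. Let $\|\cdot\|_z$ be a continuous family of Hermitian norms on $\C^r$ with
\begin{equation}\label{SlowNorm}
\|\cdot\|_y\le e^{\epsilon(1+d(y,z))}\|\cdot\|_z\qquad(y,z\in D).
\end{equation}
Let $w:D\to\C^r$ be bounded and continuous, and let $\Theta$ be a measurable function such that
$$\inf_Q\left(\int_{B(z,2)}\|w-Q\|_z^q\,d\tau\right)^{1/q}\le\Theta(z)\qquad(z\in D),$$
where $Q$ runs over the pluriharmonic maps $B(z,2)\to\C^r$. Then
$$\int_D\|Mw(z)\|_z^q\,dV(z)\le C\int_D\Theta^q\,dV.$$
Moreover, $\Pi$ is bounded on $L^q(D,dV)$.
\end{proposition}

\section{Optimal Extension for Slowly Varying Metrics}\label{Ext}

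We call a probability measure $\mu=\varrho\,dV$ on $D$ \textit{admissible} if $\varrho$ is circular and $\frac12\le\varrho\le2$.

\begin{theorem}\label{Key}
For $p>0$, there is a constant $\eta=\eta(D,r,p)>0$ with the following property. Let $H$ be smooth, positive definite and semi-negative near $\overline D$. Suppose that $G:=\Sm H$ satisfies
\begin{equation}\label{Slow}
G(y)\le e^{\eta(1+d(y,z))}G(z)\qquad(y,z\in D).
\end{equation}
Then, for each $\xi\in\C^r$, there is a holomorphic map $f:D\to\C^r$ with $f(0)=\xi$ and
$$\int_D|f|_h^p\,d\mu\le|\xi|_{h(0)}^p\quad\text{for every admissible }\mu.$$
\end{theorem}

\begin{proof}
We may assume $\xi\ne0$. The constants $C$ depend only on $D,r,p$, and $\eta$ is taken small in terms of them. There are four steps.

\textit{Step 1: construction of $f$.}

The Toeplitz operator $v\mapsto\Pi(Hv)$ is positive and invertible on the Bergman space. Let $u$ be the holomorphic solution of $\Pi(Hu)=\bar\xi$.

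A standard rotation argument shows that $u$ is bounded. Indeed, $u(e^{i\vartheta}\cdot)$ solves the same equation for $H(e^{i\vartheta}\cdot)$, so it depends smoothly on $\vartheta$ as an element of $L^2$. Hence the homogeneous parts $u_j$ of $u$ satisfy $\|u_j\|_2=O(j^{-\infty})$. The mean value inequality on $(1-\frac1j)D$ and homogeneity give $\sup_D|u_j|\le Cj^n\|u_j\|_2$ for $j\ge2$, and boundedness follows.

Put
$$w:=Hu,\quad a:=|u|_H^2,\quad\bar f:=\bar\Pi w,\quad m:=w-\bar f,\quad\beta^2:=m^*H^{-1}m,\quad g:=f^tu.$$
Then $f$ and $g$ are holomorphic, $f(0)=\xi$ and $m=Mw$. All these functions belong to every $L^s$, $s<\infty$. Moreover, $\int a\,dV=\int u^*\bar\xi\,dV=\overline{g(0)}$. After multiplying $\xi$ by a positive number, we have
$$\int_Da\,dV=g(0)=1,\qquad\Gamma:=1-a(0)\ge0.$$
Expanding $\bar f=w-m$ gives
\begin{equation}\label{Ident}
g=a-m^*u,\qquad|f|_h^2=2\re g-a+\beta^2,\qquad|m^*u|\le\beta\sqrt a.
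\end{equation}
Finally, $1=|g(0)|\le\sqrt{a(0)}\,|\xi|_{h(0)}$, and therefore
\begin{equation}\label{Center}
|\xi|_{h(0)}^p\ge a(0)^{-p/2}\ge1+\tfrac p2\Gamma.
\end{equation}

\textit{Step 2: local estimates.}

Put $q:=\max\{2,p/2\}$ and $\|v\|_z^2:=v^*G(z)^{-1}v$. These norms satisfy \eqref{SlowNorm} for small $\eta$. Fix $z$, and make a constant change of frame so that $G(z)=I$. Since $H\le G$, condition \eqref{Slow} gives $H\le e^{6\eta}I$ on $B(z,5)$.

Let $e$ be a constant unit vector and $b:=|e|_H^2$. Then $b$ is psh, $b\le e^{6\eta}$ on $B(z,5)$, and $\sup_{B(z,1)}b\ge\Sm b(z)=1$. Lemma \ref{Psh}(1), applied to $b\circ\phi_z-1$, and Lemma \ref{Sigma}(1) give $\sigma_b(z)\le C\eta$.

Here is the main use of Griffiths positivity. For $t>0$ and $\zeta\in\{1,i\}$, both functions
$$\psi_\pm:=|t^{1/2}u\pm t^{-1/2}\zeta e|_H^2=ta+t^{-1}b\pm2\re(\bar\zeta e^*w)$$
are psh, and $\sigma_{\psi_+}+\sigma_{\psi_-}=2(t\sigma_a+t^{-1}\sigma_b)$. Apply Lemma \ref{Sigma}(3) to $\psi_\pm$, subtract, and minimize over $t$. Letting $e$ run through a basis, we obtain
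\begin{equation}\label{Local}
\inf_Q\left(\int_{B(z,2)}\|w-Q\|_z^{4q}d\tau\right)^{1/4q}\le C\sqrt{\eta\,\sigma_a(z)}.
\end{equation}

Next, $\Sm(\tr H)(z)=r$, so $\tr H\ge r$ at some point of $B(z,1)$. At that point all eigenvalues of $H$ are at least $1-C\eta$. Thus the psh function $\varphi:=\log\det H$ is at most $C\eta$ on $B(z,5)$, and at least $-C\eta$ somewhere in $B(z,1)$. Since $H^{-1}\le Ce^{-\varphi}I$ on $B(z,5)$, Lemma \ref{Psh}(1) gives, for small $\eta$,
\begin{equation}\label{Skoda}
\beta^2\le Ce^{-\varphi}\|m\|_z^2\ \text{ on }B(z,1),\qquad\int_{B(z,1)}e^{-2q\varphi}d\tau\le C.
\end{equation}

\textit{Step 3: for $s\in\{2,2q\}$, we have}
\begin{equation}\label{Global}
\|\beta\|_s^s\le C\eta^{s/2}\int_D\sigma_a^{s/2}\,dV.
\end{equation}

By \eqref{Local} and Proposition \ref{Poin}, the right hand side bounds $\int\|m(z)\|_z^s\,dV(z)$. It remains to pass from $\|m\|_z$ to $\beta$.

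If $Q$ is pluriharmonic on $B(z,2)$, then so is $m-(w-Q)$. Its supremum on $B(z,1)$ is therefore controlled by its $L^s$-norm on $B(z,2)$. Together with \eqref{Skoda}, the Cauchy-Schwarz inequality and \eqref{Local}, this yields
$$\int_{B(z,1)}\beta^sd\tau\le C\left(\int_{B(z,1)}\|m\|_z^{2s}d\tau\right)^{1/2}\le C(\eta\sigma_a(z))^{s/2}+C\int_{B(z,2)}\|m\|_z^sd\tau.$$
Integrating in $z$ and using \eqref{SlowNorm} and \eqref{Fub} proves \eqref{Global}.

\textit{Step 4: comparison of the loss with the gain.}

Put $Y:=a-1$, $X:=|f|_h^2-1$ and $\mathcal E:=\|\beta\|_2^2+\|\beta\|_{2q}^{2q}$. Note that $\|\beta\|_s^s\le\mathcal E$ for $2\le s\le2q$.

Let $s\in\{2,q\}$. Since $g$ is holomorphic and $g(0)=1$, we have $g-1=2i\,\Pi(\im g)$. By \eqref{Ident}, $\im g=-\im(m^*u)$ and $Y=g-1+m^*u$. Hence
$$\|g-1\|_s+\|Y\|_s\le C\|m^*u\|_s\le C\|\beta\|_s+C\|\beta\|_{2s}\|Y\|_s^{1/2}.$$
We absorb the last factor and use $X=2\re(g-1)-Y+\beta^2$ to get
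\begin{equation}\label{XY}
\|X\|_s^s+\|Y\|_s^s\le C\left(\|\beta\|_s^s+\|\beta\|_{2s}^{2s}\right)\le C\mathcal E.
\end{equation}
By \eqref{Global} and Lemma \ref{Sigma}(1),(2),
$$\|\beta\|_2^2\le C\eta\Gamma,\qquad\|\beta\|_{2q}^{2q}\le C\eta^q\|Y\|_q^q\le C\eta\mathcal E.$$
As $\mathcal E<\infty$, it follows for small $\eta$ that $\mathcal E\le C\eta\Gamma$.

Let $\mu$ be admissible. Then $\int g\,d\mu=1$, and $\int a\,d\mu\ge a(0)+\frac12\Gamma$ by \eqref{Circ}. Thus $\int X\,d\mu\le\frac12\Gamma+2\mathcal E$. For $X\ge-1$ we have
$$(1+X)^{p/2}\le1+\tfrac p2X+C(|X|^2+|X|^q).$$
Consequently, by \eqref{XY},
$$\int_D|f|_h^p\,d\mu\le1+\tfrac p4\Gamma+C\eta\Gamma\le1+\tfrac p2\Gamma.$$
In view of \eqref{Center}, the proof is complete.
\end{proof}

On the ball, \eqref{Slow} follows from a growth condition at a single scale. The convexity argument below is the one used by Chen-Wang \cite{CW} for the oscillation of psh functions on polydiscs of finite type.

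\begin{corollary}\label{Ball}
There are an absolute constant $K>1$ and a constant $\nu=\nu(n,r,p)>0$ with the following property. Let $H$ be a possibly singular semi-negative metric on $\B^n_K$ such that
\begin{equation}\label{Growth}
\sup_{\B^n_K}|e|_H^2\le e^\nu\sup_{\B^n}|e|_H^2\qquad\text{for all }e\in\C^r.
\end{equation}
Then, for each admissible $\mu$ on $\B^n$ and each $\xi$ with $|\xi|_{h(0)}<+\infty$, there is a holomorphic $f$ on $\B^n$ with $f(0)=\xi$ and $\int|f|_h^p\,d\mu\le|\xi|_{h(0)}^p$.
\end{corollary}

\begin{proof}
For $\epsilon<1$, the metric $H_\epsilon$ satisfies \eqref{Growth} with $K-1$ in place of $K$. Its dual $h_\epsilon$ increases to $h$ as $\epsilon\searrow0$. By Montel's theorem and Fatou's lemma, it suffices to verify \eqref{Slow} for $H_\epsilon$, which we rename $H$.

Fix $e\ne0$ and put $\psi:=\log|e|_H^2$. After a rotation, let $z=(|z|,0,\ldots,0)$. Put $t:=\sqrt{1-|z|^2}$ and $T_s:=\operatorname{diag}(s^2,s,\ldots,s)$. Since
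$$\phi_z(\zeta)=z-\frac{T_t\zeta}{1-|z|\zeta_1},$$
there is an absolute constant $L\ge2$ with $z+T_{t/L}\B^n\subset B(z,1)$ and $B(z,3)\subset z+T_{Lt}\B^n$. Take $K=L^6+3$.

The function $\Psi(s):=\sup_{\zeta\in\B^n}\psi(z+T_s\zeta)$ is a radial subharmonic function of the complex variable $s$, so it is convex in $\log|s|$. As $z+T_L\B^n\supset\B^n$, we obtain
$$\sup_{B(z,3)}\psi-\sup_{B(z,1)}\psi\le\Psi(Lt)-\Psi(t/L)\le\Psi(L^3)-\Psi(L)\le\nu.$$
Lemma \ref{Psh}(1) now gives $\Sm\psi(z)\ge\sup_{B(z,3)}\psi-C\nu$. By Jensen's inequality, $H\le e^{C\nu}G(z)$ on $B(z,3)$. Hence $G(y)\le e^{C\nu}G(z)$ whenever $d(y,z)\le1$. Iterating along a geodesic gives \eqref{Slow} with $\eta=C\nu$.
\end{proof}

\section{Characterizations of Griffiths Positivity}\label{Char}

\begin{proof}[Proof of Theorem \ref{Main1}]
In the first two implications, we may assume that $x=0$ and that $h_0:=he^{c|z|^2}$ is Griffiths semi-positive. We choose a frame in which its dual $H^0$ satisfies $H^0(0)=I$.

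Write $P=A(D)$, where $D$ is $\B^n$ or $\mathbb{D}\times\B^{n-1}$, and put $\delta:=\dd(P)$ and $H:=H^0\circ A$. Then $\|A\|\le C\delta$. For small $\delta$, the measure
$$d\mu(\zeta):=\kappa(P)^{-1}e^{-pc|A\zeta|^2/2}\,dV(\zeta)$$
is admissible, and
\begin{equation}\label{Twist}
\fint_P|f|_h^p\,d\lambda=\kappa(P)\int_D|f|_{h_0}^p\circ A\;d\mu.
\end{equation}

(i) $\Rightarrow$ (iv): For small $\delta$ we have $H\le e^\nu I$ on $\B^n_K$, while $H(0)=I$. Thus \eqref{Growth} holds, and Corollary \ref{Ball} applies.

(i) $\Rightarrow$ (iii): Put $R:=\delta^{-1/2}$, $N':=4N+4$ and $\epsilon:=\delta^{N'}$. We have $H\le e^\eta I$ on $\B^n_{2R}$, where $\eta=\eta(\delta)>0$ tends to $0$ with $\delta$, independently of $A$.

We claim that $H_\epsilon$ is uniformly close to $I$ on $\overline D$, although $\epsilon$ is very small. Fix a unit vector $e$ and $y\in\overline D\subset\B^n_2$. Let $\Psi(s)$ be the supremum of $\psi:=\log|e|_H^2$ over $\B^n(y;s)$. Then $\Psi(2)\ge\psi(0)=0$ and $\Psi(R)\le\eta$. By convexity, for small $\delta$,
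$$\Psi(\epsilon)\ge-\eta\,\frac{\log(2/\epsilon)}{\log(R/2)}\ge-3N'\eta.$$
Lemma \ref{Psh}(1), rescaled to $\B^n(y;2\epsilon)$, gives $\psi*\rho_\epsilon(y)\ge-CN'\eta$. By Jensen's inequality,
$$e^{-CN'\eta}I\le H_\epsilon\le e^\eta I\quad\text{on }\overline D.$$

For small $\delta$, Theorem \ref{Key} therefore applies to $H_\epsilon$ with exponent $2p$. Let $h_\epsilon$ and $\tilde h$ be the duals of $H_\epsilon$ and $H$, so that $h_\epsilon\le\tilde h$. If $|\xi|_{\tilde h(0)}=1$, we obtain a holomorphic $f$ on $D$ with $f(0)=\xi$ and $\int|f|_{h_\epsilon}^{2p}d\mu\le1$.

Put $\Lambda:=\det H_\epsilon/\det H\ge1$. The eigenvalues of $H_\epsilon^{-1}H$ lie in $[0,1]$, so
$$|f|_{\tilde h}^2\le\Lambda|f|_{h_\epsilon}^2,\qquad1-\Lambda^{-1}\le\tr(I-H_\epsilon^{-1}H)\le2\tr(H_\epsilon-H).$$
Since $H$ is bounded,
$$\int_D\tr(H_\epsilon-H)\,d\lambda=\int(\mathbf 1_D*\rho_\epsilon-\mathbf 1_D)\tr H\,d\lambda\le C\epsilon.$$
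The psh function $\log\det H$ vanishes at $0$ and is at most $r\eta$ on $\B^n_3$. Thus $\int\Lambda^{2p}d\mu\le C$ by Lemma \ref{Psh}(1). Using $(\Lambda^{p/2}-1)^2\le C\Lambda^p(1-\Lambda^{-1})^{1/2}$ and the Cauchy-Schwarz inequality, we find
$$\int_D|f|_{\tilde h}^p\,d\mu\le1+\|\Lambda^{p/2}-1\|_{L^2(\mu)}\le1+C\epsilon^{1/4}=1+C\delta^{N+1}.$$
Together with \eqref{Twist}, this proves (iii).

(iii) $\Rightarrow$ (ii): Use the expansion of $\kappa(P)$.

(ii) or (iv) $\Rightarrow$ (i): We follow the Jensen argument of \cite{GZ,DNWZ,LX}, with an extra step for the set $\Omega\setminus\Omega_h$. The statement is local. Let $H$ be the dual of $he^{c|z|^2}$ in a local frame.

Fix $x\in\Omega_h$ and a cylinder, respectively an ellipsoid, $P$. Each unit vector $\xi\in E_x$ has an extension $f$ to $x+tP$ with
$$\fint_{x+tP}|f|_h^p\,d\lambda\le1-\tfrac{pc}2t^2\dd(P)^2+o(t^2).$$
Put $h_1:=he^{c|z-x|^2}$. Jensen's inequality gives $\fint_{x+tP}\log|f|_{h_1}^2d\lambda\le o(t^2)$. Almost everywhere, we have
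\begin{align*}
\log|u|_{h_1^*}^2&\ge\log|\langle u,f\rangle|^2-\log|f|_{h_1}^2,\\
\log\det h_1^*&\ge\log|\det(f_1,\ldots,f_r)|^2-\textstyle\sum_j\log|f_j|_{h_1}^2.
\end{align*}
In the first line, $u$ is a holomorphic section of $E^*$ with $u(x)\ne0$, and $\xi$ is chosen to give equality at $x$. In the second line, the $f_j$ extend an orthonormal basis of $E_x$, so that equality again holds at $x$.

The first terms on the right are psh with integrable positive parts. Averaging shows that the two left hand sides satisfy \eqref{Asym} at $x$. So do $\log|u|_H^2$ and $\varphi:=\log\det H$, which differ from them by pluriharmonic functions.

By Lemma \ref{Visc}, the functions $\varphi$ and $\log|u|_H^2+\epsilon\varphi$ are psh for every $\epsilon>0$ and $u\not\equiv0$. Locally we may assume $\varphi<0$. Let $\epsilon\searrow0$ and take the upper regularization. By upper semi-continuity, the result is a psh function $\psi_u$ that equals $\log|u|_H^2$ on $\Omega_h$. Hence $\tilde H(x):=\lim_{s\to0}\fint_{\B^n(x;s)}H\,d\lambda$ exists everywhere, and $\log|u|_{\tilde H}^2=\psi_u$. Thus $\tilde H$ is semi-negative and agrees with $H$ on $\Omega_h$. These local metrics glue, since psh functions that agree almost everywhere are equal.
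\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $H$ be the dual of $he^{c|z|^2}$, normalized so that $H\le I$ on $\B^n(x;2R)$. Put $\varphi:=\log\det H$. For a unit vector $e$, the function $\psi:=\log|e|_H^2$ satisfies $\varphi\le\psi\le0$ there. If $|y-x|<t$, $Ks<t$ and $2t<R$, convexity gives
$$\frac{\sup_{\B^n(y;Ks)}\psi-\sup_{\B^n(y;s)}\psi}{\log K}\le\frac{-\sup_{\B^n(y;2t)}\psi}{\log(R/2t)}\le\frac{-\sup_{\B^n(x;t)}\varphi}{\log(R/2t)}.$$
As $t\to0$, the right hand side tends to the Lelong number of $\varphi$ at $x$. Put $\nu_0:=\nu/\log K$ and fix a small $t$. Then $\zeta\mapsto H(y+s\zeta)$ satisfies \eqref{Growth} for all such $y$ and $s$.

The metrics $he^{c|z|^2}$ and $he^{c|z-y|^2}$ differ by the squared modulus of a holomorphic function without zeros. We conclude by Corollary \ref{Ball} and \eqref{Twist}.
\end{proof}

\section{Counterexamples}\label{Ex}

We take $r=3$; for larger ranks, add a trivial flat summand. The examples are modelled on the monomials which show that the exponent in the Brian\c{c}on-Skoda theorem \cite{BS} is sharp.

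For a vector-valued $(0,1)$-form $\mathcal A$ and a unit vector $v\in\C^n$, write $[\mathcal A]_v^2:=|\mathcal A(\bar v)|^2+|\partial_v\mathcal A(\bar v)|^2$.

\begin{lemma}\label{Levi}
On an open subset of $\B^n$, let $W$ be a holomorphic map and $\ell$ a $C^2$ function with $\dbar\ell=\mathcal A\cdot W$, where $\mathcal A$ is $C^1$. Let $\psi$ be a $C^2$ function with $0\le\psi\le1$, $|\partial\psi|\le1$ and $\psi_{v\bar v}\ge20[\mathcal A]_v^2$ for all unit vectors $v$. Then $e^\psi|\ell|^2+e^{|z|^2}|W|^2$ is psh.
\end{lemma}

\begin{proof}
Write $'$ for $\partial_v$, and put $A:=\mathcal A(\bar v)$ and $Z:=W'+(|z|^2)'W$. The Levi form in the direction $v$ equals
\begin{multline*}
e^\psi\Big(|\ell'+\psi'\ell|^2+|AW|^2+\psi_{v\bar v}|\ell|^2+2\re\big(\bar\ell\,((AW)'+\psi'AW)\big)\Big)\\
+e^{|z|^2}\big(|Z|^2+|W|^2\big).
\end{multline*}
Moreover, $|(AW)'+\psi'AW|\le(|A'|+2|A|)|W|+|A||Z|$. Completing squares, we see that the Levi form is at least $e^\psi|\ell|^2\big(\psi_{v\bar v}-6e^\psi[\mathcal A]_v^2\big)\ge0$.
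\end{proof}

Fix an integer $N\ge6$, and put
$$\gamma:=(z_1^N,z_2^N,z_3^N),\qquad S:=z_1^5(z_2z_3)^{N-1}.$$
We write sections of $E^*$ as $u=(u_0,u')$ with $u'=(u_2,u_3)$, and sections of $E$ as $f=(f_0,f_2,f_3)$. We also view $u'$ as the vector $(0,u_2,u_3)\in\C^3$. Define
$$J(u'):=S\,\frac{u_2\bar\gamma_2+u_3\bar\gamma_3}{|\gamma|^2}.$$
Its coefficients are homogeneous of degree $N+3$ in $(z_1,z_2,z_3)$, hence of class $C^2$. For holomorphic $u'$,
\begin{equation}\label{dJ}
\dbar J(u')=\frac S{|\gamma|^4}\sum_{j,l=1}^3(u_j\gamma_l-u_l\gamma_j)\,\bar\gamma_l\,\overline{d\gamma_j}=:\alpha\cdot(u'\wedge\gamma).
\end{equation}
The coefficients of $\alpha$ are homogeneous of degree $2$. Thus $\alpha$ is $C^1$ and $[\alpha]_v\le C|z|$ on $\B^n$. For the particular vector $\gamma':=(\gamma_2,\gamma_3)$, we have on $\B^n$
\begin{equation}\label{Test}
|\gamma'\wedge\gamma|\le C|z_1|^N,\qquad|J(\gamma')-S|=\frac{|S||z_1|^{2N}}{|\gamma|^2}\le C|z_1|^N.
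\end{equation}
In both examples, $\xi:=(1,0,0)\in E_0$.

\begin{proof}[Proof of Theorem \ref{Main3}(1)]
Choose $N$ with $p(N-5)\ge2$, and define
$$|u|_H^2:=e^{|z|^2}\big(|u_0+J(u')|^2+|u'\wedge\gamma|^2\big).$$
This form is $C^2$, and it is positive definite where $z_1\ne0$. By \eqref{dJ} and Lemma \ref{Levi} with $\psi=|z|^2$, it is semi-negative near $0$. At the origin it equals $|u_0|^2$, so $|\xi|_h=1$.

By \eqref{Test}, the section $u=(-S,\gamma')$ satisfies $|u|_H\le C|z_1|^N$. For a holomorphic germ $f$, put
$$\Phi:=\langle u,f\rangle=z_2^Nf_2+z_3^Nf_3-Sf_0,$$
so that $|\Phi|\le C|z_1|^N|f|_h$. If $|f|_h^p$ is integrable near $0$, then so is $|\Phi/z_1^N|^p$. Since $p(N-5)\ge2$, the function $\Phi$ must be divisible by $z_1^6$. The coefficient of the monomial $S$ in $\Phi$ is $-f_0(0)$. Hence $f_0(0)=0$, and $f(0)\ne\xi$.
\end{proof}

For the second example, we place this obstruction in very thin regions next to the boundaries of a sequence of cylinders.

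\begin{proof}[Proof of Theorem \ref{Main3}(2)]
By H\"older's inequality, it suffices to treat $p=2$. Take $N=6$ and work on $\B^n_{1/10}$. The index $k$ runs over the integers $k\ge k_0$, where $k_0$ is large. Put
$$a_k:=2^{-20k},\quad s_k:=2^{-k},\quad P_k:=\mathbb{D}_{a_k}\times\B^{n-1}_{s_k},\quad\varphi(t):=\sum_k2^{-k}\log|t-a_k|^2.$$
The function $\varphi\le0$ is subharmonic, finite at $0$, and harmonic away from $0$ and the points $a_k$. We will choose $C^2$ functions $F(z_1)$ and $0\le\psi(z)\le\frac14$, both vanishing at $0$, and define
\begin{equation}\label{Metric}
|u|_H^2:=e^\psi|u_0+FJ(u')|^2+e^{|z|^2}\big(|u'\wedge\gamma|^2+e^{\varphi(z_1)}|u'|^2\big).
\end{equation}
This form is positive definite at $0$ and almost everywhere, and $|\xi|_h=1$.

\textit{Step 1: a lower bound for the extensions of $\xi$.}

Let $f$ be holomorphic on $P_k$ with $f(0)=\xi$ and $\int_{P_k}|f|_h^2d\lambda<\infty$. Write $f_0=1+f_*$. We have $|f|_h^2=e^{-\psi}|f_0|^2+R^2$, where $R$ is the norm of the functional
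$$u'\mapsto u_2f_2+u_3f_3-f_0FJ(u')$$
with respect to the second summand of \eqref{Metric}. Evaluating it at $\gamma'$ and using \eqref{Test} gives
$$|z_2^6f_2+z_3^6f_3-FSf_0|\le C\big(|z_1|^6+e^{\varphi/2}\big)R+C|z_1|^6|F||f_0|.$$

Let $T_k:=\{t:a_k/2<|t|<a_k,\ e^{\varphi(t)/2}<a_k^6\}$. Denote by $\|\cdot\|_t$ the $L^2$-average over the slice $\{z_1=t\}$ of $P_k$. The expression inside the modulus on the left is holomorphic on this slice, and its coefficient of $(z_2z_3)^5$ is $-F(t)t^5f_0(t,0)$. For $t\in T_k$, Cauchy's estimate yields
$$|F(t)||f_0(t,0)|\le\epsilon_k\big(\|R\|_t+|F(t)|\,\|f_0\|_t\big),\qquad\epsilon_k:=Ca_ks_k^{-10}=C2^{-10k},$$
where $C$ depends only on $n$. Now $|f_0(t,0)|\ge1-\|f_*\|_t$ and $\|f_0\|_t\le1+\|f_*\|_t$. If $\epsilon_k\le\frac12$ and $|F|\le\epsilon_k/2$ on $P_k$, it follows that
$$|F(t)|\le2\epsilon_k\big(\|R\|_t+\|f_*\|_t\big)\qquad(t\in T_k).$$
On the other hand, $\fint|f_0|^2=1+\fint|f_*|^2$ and $\psi|f_0|^2\le2\psi+\frac12|f_*|^2$. Taking all averages over $P_k$, we get
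\begin{equation}\label{Lower}
\fint|f|_h^2\ge1-2\fint\psi+\frac12\fint(|f_*|^2+R^2)\ge1-2\fint\psi+\frac1{16\epsilon_k^2}\fint\mathbf 1_{T_k}|F|^2.
\end{equation}

\textit{Step 2: choice of $F$ and $\psi$.}

Let $q_k(z_1):=\frac12(1+z_1/a_k)$. Take a smooth function $\chi_0$ with $\chi_0=0$ on $[0,0.6]$ and $\chi_0=1$ on $[0.7,\infty)$. Take also a smooth convex function $\chi_1$ which vanishes on $(-\infty,0.3]$ and has $\chi_1'>0$ on $(0.3,\infty)$. For $m_k\in\mathbb{N}$ and $\delta_k>0$, set
\begin{align*}
F_k&:=\delta_k\,\chi_0(|q_k|)\,q_k^{m_k},\\
\psi_k&:=C_02^k|F_k|^2e^{|z|^2}+\delta_k^2(0.8)^{2m_k}\chi_1\big(|q_k|^2e^{|z|^2}\big).
\end{align*}
For $j>k$, we have $|q_k|\le0.51$ on $P_j$, so $F_k$ and $\psi_k$ vanish there. The annulus $\{0.6\le|q_k|\le0.7\}$, which contains the support of $\dbar F_k$, avoids $0$ and all the $a_j$.

Where $\varphi$ is harmonic, write locally $e^\varphi=|\varpi|^2$ with $\varpi$ holomorphic. By \eqref{dJ},
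$$\dbar\big(F_kJ(u')\big)=\mathcal A_k\cdot W,\qquad W:=(u'\wedge\gamma,\ \varpi u'),\quad\mathcal A_k:=\big(F_k\alpha,\ \varpi^{-1}\dbar F_k\,J\big).$$
Near the remaining points, $\dbar F_k=0$ and we omit the second components. We claim that, if $C_0$ is a large constant independent of $k$ and $m_k$ is large, then
\begin{equation}\label{Cond}
(\psi_k)_{v\bar v}\ge20\cdot2^k[\mathcal A_k]_v^2\qquad(|v|=1).
\end{equation}

Where $|q_k|<0.6$, this is clear. Where $|q_k|>0.7$, the function $F_k$ is holomorphic, and
$$[\mathcal A_k]_v^2\le C\big(|F_k|^2+|\partial_vF_k|^2\big)\le2C\big(|F_k|^2e^{|z|^2}\big)_{v\bar v}.$$
This determines $C_0$. On the annulus, the $C^2$-norm of $F_k$ is $O(\delta_km_k^2(0.7)^{m_k})$, whereas the Levi form of the second term of $\psi_k$ is at least a positive multiple of $\delta_k^2(0.8)^{2m_k}$. These constants depend on $k$ but not on $m_k$ or $\delta_k$. This proves the claim.

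On $\overline{\mathbb{D}}_{a_k}$, the function $|q_k|$ attains its maximum $1$ only at $a_k$. Since $\varphi(a_k)=-\infty$, the set $T_k$ contains all points of $\mathbb{D}_{a_k}$ near $a_k$. Enlarging $m_k$, we may therefore assume
$$\fint_{P_k}\mathbf 1_{T_k}|F_k|^2\ge\frac12\fint_{P_k}|F_k|^2,\qquad\fint_{P_k}\psi_k\le2C_02^k\fint_{P_k}|F_k|^2.$$
As $2^k\epsilon_k^2\to0$, a large $k_0$ ensures that
\begin{equation}\label{Strict}
\frac1{16\epsilon_k^2}\fint_{P_k}\mathbf 1_{T_k}|F_k|^2>2\fint_{P_k}\psi_k\qquad(k\ge k_0).
\end{equation}

Both \eqref{Cond} and \eqref{Strict} are homogeneous in $\delta_k$. Choose the $\delta_k$ successively so small that $F:=\sum F_k$ and $\psi:=\sum\psi_k$ converge in $C^2$ and satisfy $\psi\le\frac14$, $|\partial\psi|\le1$, and $|F|\le\epsilon_k/2$ on $P_k$. Since the terms with index less than $k$ vanish on $P_k$, we can also arrange that each inequality \eqref{Strict} persists with $F,\psi$ in place of $F_k,\psi_k$. Then \eqref{Lower} gives $L_h^2(0,P_k)>1$.

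\textit{Step 3: $H$ is semi-negative.}

Replace $F$ and $\psi$ in \eqref{Metric} by their partial sums. We have $[\sum\mathcal A_k]_v^2\le\sum2^k[\mathcal A_k]_v^2$, so \eqref{Cond} and Lemma \ref{Levi} show that $|u|_H^2$ is psh for holomorphic $u$. Near the points where the second components were omitted, we simply add the psh function $e^{|z|^2+\varphi}|u'|^2$. Plurisubharmonicity passes to the locally uniform limit of these approximations.
\end{proof}

\section{Appendix: A Poincar\'e Inequality Modulo Pluriharmonic Functions}

We prove Proposition \ref{Poin}. Controlling a global projection by local approximation is an idea familiar from Luecking's work on Hankel operators \cite{Lue}. The reduction of $\partial\dbar$ to $\dbar$ by a radial homotopy is classical (see \cite{Skoda}), as are kernel estimates of the kind in Step 1 (see \cite{Cha}).

Fix $\epsilon<\min\{1/q,1-1/q\}$, and let $\mathcal L$ be the $L^q(dV)$ space defined by the norms $\|\cdot\|_z$. Tangent vectors are measured by the invariant metric
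$$|X|_z^2:=\sum_j\left(\frac{|X^j|^2}{1-|z^j|^2}+\frac{|\langle X^j,z^j\rangle|^2}{(1-|z^j|^2)^2}\right),$$
and $\C^r$-valued forms carry the corresponding operator norms.

\begin{proof}[Proof of Proposition \ref{Poin}]
\textit{Step 1: $\Pi$ is bounded on $\mathcal L$, and}
\begin{equation}\label{Dbar}
\|v-\Pi v\|_{\mathcal L}\le C\|\dbar v\|_{\mathcal L}
\end{equation}
\textit{for smooth $v$ such that $v$ and $\dbar v$ are $O(1+d(0,z))$ in a constant norm on $\C^r$.}

First let $D=\B^n$. Integration by parts on smaller balls, followed by dominated convergence, gives
$$\int_DF\,dV-F(0)=\int_D\sum_j\bar\zeta_j\frac{\partial F}{\partial\bar\zeta_j}\,\frac{1-|\zeta|^{2n}}{n|\zeta|^{2n}}\,dV$$
for $F(\zeta):=v(\phi_z(\zeta))(1-\langle\zeta,z\rangle)^{-n-1}$. Substitute $y=\phi_z(\zeta)$. The left hand side becomes $\Pi v(z)-v(z)$, and we get
$$\|v(z)-\Pi v(z)\|_z\le C\int_Dk(z,y)\|\dbar v(y)\|_y\,dV(y),$$
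where
$$k(z,y):=\frac{|\phi_z(y)|^{1-2n}\,(1-|\phi_z(y)|^2)^{-\epsilon}}{|1-\langle z,y\rangle|^{n+1}}.$$
The factor with exponent $-\epsilon$ accounts for \eqref{SlowNorm}. In the same way, $\|\Pi v(z)\|_z\le C\int k(z,y)\|v(y)\|_y\,dV(y)$.

The kernel $k$ is symmetric. For $\epsilon<s<1-\epsilon$, the same substitution gives
$$\int_D\frac{k(z,y)}{(1-|y|^2)^s}dV(y)=\frac1{(1-|z|^2)^s}\int_D\frac{|\zeta|^{1-2n}(1-|\zeta|^2)^{-s-\epsilon}}{|1-\langle\zeta,z\rangle|^{n+1-2s}}dV(\zeta).$$
The last integral is bounded in $z$. This follows from the estimate \cite[1.4.10]{Rudin}, which says that $\int(1-|\zeta|^2)^t|1-\langle\zeta,z\rangle|^{-b}dV$ is bounded if $t>-1$ and $b<n+1+t$. Schur's test, with $s=1/q$ and $s=1-1/q$, shows that $k$ defines a bounded operator on $L^q$.

For a product of balls, apply this in each factor and use
$$\Pi=\Pi_1\cdots\Pi_k,\qquad1-\Pi=\sum_j\Pi_1\cdots\Pi_{j-1}(1-\Pi_j).$$
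By conjugation, $\bar\Pi$ is bounded on $\mathcal L$ too, and hence so is $M$.

\textit{Step 2: smoothing.}

Put $W:=\Sm w$ and $\Xi(y):=\|\partial\dbar W(y)\|_y$. If $Q$ is pluriharmonic on $B(z,2)$, then $W-Q=\Sm(w-Q)$ on $B(z,1)$. Since the kernel of $\Sm$ is smooth and invariant,
$$\int_{B(z,1)}\|w-W\|_z^q\,d\tau+\sup_{B(z,1)}\Xi^q\le C\Theta(z)^q.$$
Integrating in $z$ and using \eqref{Fub} gives
\begin{equation}\label{Smooth}
\|w-W\|_{\mathcal L}+\|\Xi\|_q+\sup_{\frac12D}\Xi\le C\|\Theta\|_q.
\end{equation}
It remains to estimate $MW$.

\textit{Step 3: the radial homotopy.}

We have $W=W(0)+v_1+v_2$, where
$$v_1(z):=\int_0^1\sum_jz_j\frac{\partial W}{\partial z_j}(tz)\,dt,\qquad v_2(z):=\int_0^1\sum_j\bar z_j\frac{\partial W}{\partial\bar z_j}(tz)\,dt.$$
Differentiation gives
$$\dbar v_1(z)(\bar X)=\int_0^1t\,\partial\dbar W(tz)(z,\bar X)\,dt.$$
With $s:=\max_j|z^j|$, we have
$$|X|_{tz}\le|X|_z,\qquad|z|_{tz}\le\frac C{1-ts},\qquad e^{2d(z,tz)}\le2\,\frac{1-ts}{1-s}.$$
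As $w$ is bounded, $dW$ and $\partial\dbar W$ are bounded with respect to the invariant metric and a constant norm on $\C^r$. Hence $v_1$ satisfies the growth condition of Step 1. Moreover,
$$\|\dbar v_1(z)\|_z\le C\int_0^1\frac{(1-ts)^{\epsilon-1}}{(1-s)^\epsilon}\,\Xi(tz)\,dt.$$

By \eqref{Smooth}, the part of this integral with $ts<\frac12$ is at most $C(1-s)^{-\epsilon}\|\Theta\|_q$. Its $L^q$-norm is $O(\|\Theta\|_q)$, because $\epsilon q<1$.

For the other part, write $z=s\zeta$ with $\zeta\in\partial D$, and substitute $x=1-s$ and $1-ts=bx$. It is at most
$$C\int_1^{1/(2x)}b^{\epsilon-1}\,\Xi\big((1-bx)\zeta\big)\,db\qquad(0<x<\tfrac12).$$
By Minkowski's inequality, its $L^q(dx)$-norm is at most $C\int_1^\infty b^{\epsilon-1-1/q}db$ times the $L^q(\frac12,1)$-norm of $s\mapsto\Xi(s\zeta)$. Integrating in polar coordinates, we conclude that $\|\dbar v_1\|_{\mathcal L}\le C\|\Theta\|_q$.

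Since $Mv_1=M(v_1-\Pi v_1)$, estimate \eqref{Dbar} gives $\|Mv_1\|_{\mathcal L}\le C\|\Theta\|_q$. The term $v_2$ is treated by conjugation, and $M$ annihilates the constant $W(0)$. Together with \eqref{Smooth}, this proves the proposition.
\end{proof}

\end{document}
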